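# Shortest reset words cannot be approximated within $n/\log n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the Exponential Time Hypothesis, no polynomial-time algorithm approximates the length of a shortest reset word of an $n$-state synchronizing automaton within a factor of $O(n/\log n)$. The same holds for the larger factor $(n/\log n)\cdot 2^{(\log\log n)^{1/4}/12}$, even for binary strongly connected automata. The best previous hardness factor was $n^{1-\varepsilon}$, and the existence of an $O(n/\log n)$-approximation was an open question. The proof does not use the PCP theorem.

## 1. Introduction

Automata are complete and deterministic. A *reset word* sends all states to one state, and an automaton with a reset word is *synchronizing*. Its *reset threshold* $\operatorname{rt}(\mathcal A)$ is the minimum length of a reset word. A *zero* is a state fixed by every letter. An algorithm *approximates within* $\rho(n)$ if, given an $n$-state synchronizing automaton, it outputs a number between $\operatorname{rt}(\mathcal A)$ and $\rho(n)\operatorname{rt}(\mathcal A)$. Logarithms are binary.

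**Previous results.** Computing the reset threshold is NP-hard [6]. Berlinkov [2] proved that approximating it within any constant is NP-hard. Gerbush and Heeringa [8] raised the factor to $\Omega(\log n)$, and Berlinkov [3] extended this to binary alphabets. The strongest known result is due to Gawrychowski and Straszak [7]. Using the PCPs of Håstad and Zuckerman, they proved NP-hardness within $n^{1-\varepsilon}$ for every fixed $\varepsilon>0$. See [13] for strongly connected automata.

The best known algorithm [8] has ratio $\lceil (n-1)/(k-1)\rceil$ and takes time $n^{O(k)}$ over a fixed alphabet. So every ratio $\varepsilon n$ is achievable in polynomial time. Szykuła and Zyzik [14, §1.3] state the remaining question: "It is open whether there exists a polynomial algorithm approximating within some sublinear factor, e.g., in $O(n/\log n)$."

**New results.** Put
$$g(n)=2^{(\log\log n)^{1/4}/12}.$$
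This function grows faster than every power of $\log\log n$.

**Theorem 1.** There is a deterministic algorithm that takes a 3-CNF formula $\varphi$ with a sufficiently large number $M$ of clauses, and outputs an integer $D$ and a binary synchronizing automaton $\mathcal B$ with $n$ states, such that:

1. the running time is $n^{O(1)}$, and $g(n)\log n=o(M)$;
2. if $\varphi$ is satisfiable, then $\operatorname{rt}(\mathcal B)\le D$;
3. if $\varphi$ is unsatisfiable, then $\operatorname{rt}(\mathcal B)>D\cdot g(n)\,n/\log n$.

One may require either that $\mathcal B$ has a zero or that it is strongly connected.

By the sparsification lemma [11], the Exponential Time Hypothesis (ETH) implies that 3-SAT with $M$ clauses cannot be decided in time $2^{o(M)}$. Theorem 1 therefore gives the following.

**Corollary 2.** Under ETH, no algorithm running in time $n^{O(g(n))}$ approximates the reset threshold within $g(n)\,n/\log n$. In particular, there is no polynomial-time $O(n/\log n)$-approximation. This holds for binary automata with a zero and for binary strongly connected automata.

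The algorithm of [8] attains these ratios in time $n^{O(\log n)}$. Hence they are not NP-hard unless NP has quasipolynomial-time algorithms, which is why we use ETH. Corollary 2 settles the $O(n/\log n)$ question of [14]. It does not exclude every $o(n)$ ratio. For example, $n/\sqrt{\log n}$ remains open.

**The idea, informally.** Think of a word as moving tokens placed on the states. In the reduction of [7], each token runs a private test and moves to the zero if it passes. Suppose there are $q$ states per token and a false proof passes $k$ tests. The resulting gap is about $n/(qk)$. To beat $n/\log n$ we need $qk<\log n$. But then any $k$ tests can be solved jointly by searching $q^k\le n$ states, so they cannot encode a hard problem.

We instead give every token a long *address* and very little other memory. Letters compute by permuting the addresses, in the spirit of catalytic computation [4]. An algebraic switch (Lemma 3) makes the resulting map two-to-one when a long fingerprint of the proof vanishes, and exactly bijective otherwise. A false proof can then merge tokens in only a few classes (Lemma 4). A system of clocks forces many of those tokens to pass simultaneously through a sparse set of addresses (Lemma 5). On that set we can afford a large memory and check the proof properly (Lemma 6).

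The switch uses the polynomials of Barrington, Beigel and Rudich [1], which underlie matching vector families [9] and codes [5]. Matching vectors have also been applied to catalytic computation in [10]. The fingerprints are Rabin's [12].

## 2. Notation

Throughout, $M$ is sufficiently large, and $\tilde O(f)$ means at most $f\cdot(\log M)^{O(1)}$. Let $p_1,\dots,p_r$ be the primes up to $y=\frac12(\log M)^{1/4}$, and set
$$W=p_1\cdots p_r,\qquad s=\lfloor W^{1/4}\rfloor,\qquad \nu=s^5,\qquad \mu=s^{10},\qquad m=s^{11}.$$
By the prime number theorem, $W=e^{(1+o(1))y}\le 4^y$. Hence
$$s=2^{(c+o(1))(\log M)^{1/4}},\qquad c=\tfrac18\log e>\tfrac16. \tag{1}$$
So $s=M^{o(1)}$, and $s$ exceeds every fixed power of $\log M$. Also $W=O(s^4)$ and $2m<W^3$. We will use the standard fact that $\mathbb F_2[X]$ has at least $2^d/(2d)$ irreducible polynomials of degree $d$.

Assume that each clause of $\varphi$ has exactly three literal occurrences, with repetitions allowed. Number the occurrences $1,\dots,3M$. Let $\pi$ be a permutation of them whose cycles are the sets of occurrences of the individual variables. Put $\sigma_o=1$ if occurrence $o$ is negated, and $\sigma_o=0$ otherwise.

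Let $\Delta=\{0,1\}^3\setminus\{000\}$. A *candidate* is a word $b\in\Delta^M$. It gives a truth value $b_o$ to each literal occurrence, with a true occurrence in each clause. Define
$$E_b=\sum_{o=1}^{3M}(b_o+\sigma_o)\bigl(X^o+X^{\pi(o)}\bigr)\in\mathbb F_2[X].$$
This polynomial vanishes exactly when $b_o+\sigma_o$ is constant on each cycle of $\pi$. Thus **$\varphi$ is satisfiable if and only if $E_b=0$ for some candidate $b$.**

## 3. Four lemmas

### 3.1 The switch

Identify $\mathbb F_2^{2m}$ with $\{0,1\}^{2m}$. Let $U_i$ be the space of functions $\{0,1\}^{2m}\to\mathbb F_{p_i}$ given by polynomials of degree less than $p_i^3$, and let $U=U_1\times\dots\times U_r$. Since
$$\dim U_i\le(2m+1)^{y^3}\le W^{3y^3}\le 2^{6y^4}=M^{3/8},$$
we have $\log|U|\le\sqrt M$. For $x\in U$, the evaluation $x(e)=(x_1(e),\dots,x_r(e))$ has only $W$ possible values.

To *translate $x$ by $e$* is to replace it by the function $v\mapsto x(v\oplus e)$. This substitutes $1-v_j$ for some variables $v_j$, so it permutes $U$.

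Write $|e|$ for the Hamming weight of $e$. Following [1], define
$$q_i(e)=\prod_{j=0}^{2}\left(1-\binom{|e|}{p_i^j}^{p_i-1}\right)\in\mathbb F_{p_i}.$$
The function $\binom{|e|}{k}$ is the elementary symmetric polynomial of degree $k$. So $q_i$ has degree at most $p_i^3-1$ and lies in $U_i$. By Lucas' theorem, $q_i(e)=1$ if $p_i^3$ divides $|e|$, and $q_i(e)=0$ otherwise. In particular $q_i(0)=1$ for all $i$. Since $2m<W^3$, every $e\ne0$ has $q_i(e)=0$ for some $i$.

The **switch** takes a bit $z_0$, an element $x\in U$, and a tuple $\eta\in\prod_i\mathbb F_{p_i}$. For $i=1,\dots,r$ it computes
$$x_i'=x_i-z_{i-1}q_i,\qquad z_i=[\,\eta_i-x_i'(0)=1\,],$$
where $[\cdot]\in\{0,1\}$ denotes truth value. It outputs $x'\in U$ and the bit $z=z_r$.

**Lemma 3.** Fix $e\in\mathbb F_2^{2m}$, and apply the switch with $\eta=x(e)$.

- (a) For each value of $z_0$, the map $x\mapsto x'$ permutes $U$.
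- (b) If $e=0$, then $z=z_0$.
- (c) If $e\ne0$, then $z$ is a function of $x'$ alone, the same for both values of $z_0$.

*Proof.* Substituting $\eta_i=x_i'(e)+z_{i-1}q_i(e)$ gives
$$z_i=[\,x_i'(e)-x_i'(0)+z_{i-1}q_i(e)=1\,]. \tag{2}$$
Thus $z_0$ and $x'$ determine every $z_i$, and hence determine $x$. This proves (a). If $e=0$, then (2) says $z_i=z_{i-1}$, proving (b). If $e\ne0$, choose $i$ with $q_i(e)=0$. By (2), $z_i$ depends only on $x'$, and so do $z_{i+1},\dots,z_r$. ∎

The switch itself is not given $e$. It needs only the short value $\eta$.

### 3.2 Fingerprints without a position counter

Let $\Gamma$ consist of the seven letters of $\Delta$, three letters $\mathsf{add}_1,\mathsf{add}_2,\mathsf{add}_3$, and letters $\mathsf{move}_k$ for $k=\pm2^j$, $0\le j\le\log(3M)$.

A word $u\in\Gamma^*$ defines a Laurent polynomial $B_u$ over $\mathbb F_2$ as follows. Start with the zero polynomial, head position $H=0$, and *current triple* $111$.

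- A letter of $\Delta$ replaces the current triple.
- The letter $\mathsf{move}_k$ adds $k$ to $H$.
- The letter $\mathsf{add}_i$ adds $X^H$ to the polynomial if bit $i$ of the current triple is $1$.

The *skeleton* of $u$ is obtained by replacing every letter of $\Delta$ by one symbol $*$. Number the skeleton symbols $0,\dots,\gamma-1$, where $\gamma=O(\log M)$. Let $\operatorname{code}(a)$ be the number of the skeleton symbol of the letter $a$. Put
$$A_u=\sum_{j=1}^{|u|}X^{\gamma(j-1)+\operatorname{code}(u_j)}.$$
Two words have the same polynomial $A_u$ exactly when they have the same skeleton.

Fix the following skeleton $F$. For each clause, write $*$. Then, for $i=1,2,3$, with $o$ the $i$th occurrence of that clause, move the head to $o$, write $\mathsf{add}_i$, move the head to $\pi(o)$, and write $\mathsf{add}_i$. Each repositioning takes $O(\log M)$ letters. Append a move if necessary to make the length $\ell$ of $F$ even. Then $3M\le\ell=O(M\log M)$.

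Let $A^*$ be the value of $A_u$ on words with skeleton $F$, and put
$$B^*=\sum_o\sigma_o\bigl(X^o+X^{\pi(o)}\bigr),\qquad K=\lceil2\gamma\ell/m\rceil=\tilde O(M/s^{11}).$$

**Lemma 4.** If $\varphi$ is satisfiable, some $u$ of length $\ell$ has $A_u=A^*$ and $B_u=B^*$. If $\varphi$ is unsatisfiable and $|u|<2\ell$, then at most $K$ irreducible polynomials of degree $m$ divide both $A_u+A^*$ and $B_u+B^*$.

*Proof.* If $u$ has skeleton $F$, its triples form a candidate $b$, and $B_u+B^*=E_b$. This proves the first assertion. For the second, either $u$ has skeleton $F$ and $B_u+B^*=E_b\neq0$, or it has another skeleton and $A_u+A^*\ne0$. In both cases one of the two is a nonzero polynomial of degree at most $2\gamma\ell$. ∎

### 3.3 Clocks

Put $P=4^\mu$. Let the set $\Lambda$ of *labels* be the disjoint union of cycles $\mathbb Z_p$, one for each prime $P<p\le2P$. Then $|\Lambda|\le2P^2$. Let $\tau$ be the permutation that adds $1$ on every cycle.

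A label is *active* if it is the element $0$ of its cycle. At most a $1/P$ fraction of the labels are active. Put $R=(2P)^K$. By the Chinese remainder theorem:

> (∗) Given at most $K$ labels on distinct cycles, there is $0\le i<R$ such that $\tau^i$ makes all of them active.

The next lemma spreads any small set of labels over many cycles.

**Lemma 5.** In time $P^{O(K)}$ one can construct permutations $\psi_1,\psi_2,\psi_3$ of $\Lambda$ with the following property. For every $S\subseteq\Lambda$ with $1\le|S|\le K$ and all integers $i_1,i_2$, at least one of
$$S_1=\psi_1(S),\qquad S_2=\psi_2(\tau^{i_1}S_1),\qquad S_3=\psi_3(\tau^{i_2}S_2)$$
meets more than $|S|/10$ cycles.

*Proof.* The number of cycles is $\rho=P^{1-o(1)}$, and $K\le M=P^{o(1)}$.

For $1\le\kappa\le K$, a *bad scenario* is a sequence $(C_1,C_1',C_2,C_2',C_3,C_3')$ of ordered $\kappa$-tuples, each with distinct labels, such that:

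- each $C_j'$ meets at most $\kappa/10$ cycles;
- for $j=1,2$, the tuple $C_{j+1}$ is the image of $C_j'$ under a power of $\tau$.

The scenario *occurs* if $\psi_j(C_j)=C_j'$ for all $j$. It suffices to make sure that no bad scenario occurs.

Choose the three permutations independently and uniformly. Any $\lfloor\kappa/10\rfloor$ cycles contain at most a $\kappa/\rho$ fraction of the labels. So, for a fixed $C_j$, the probability that $\psi_j(C_j)$ meets at most $\kappa/10$ cycles is at most $\rho^{\kappa/10}(\kappa/\rho)^\kappa$. Given such a tuple $C_j'$, there are at most $(2P)^{\kappa/10}$ choices of $C_{j+1}$. The expected number of bad scenarios that occur is therefore at most
$$\sum_{\kappa=1}^K(2P^2)^\kappa\Bigl(\rho^{\kappa/10}(\kappa/\rho)^\kappa\Bigr)^3(2P)^{2\kappa/10}
=\sum_{\kappa=1}^K P^{(-1/2+o(1))\kappa}<1.$$

There are at most $K|\Lambda|^{6K}=P^{O(K)}$ scenarios, and they can be listed in time $P^{O(K)}$. Given partial assignments of the permutations, the conditional probability of a scenario is zero or an explicit product of reciprocals. Fix the values $\psi_j(\lambda)$ one at a time, never increasing the conditional expectation. At the end no bad scenario occurs. ∎

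### 3.4 Verifiers with large memory

**Lemma 6.** Let $I$ be a set with $|I|\le2^M$, and let $10\log M\le d\le M$ be an integer. In time polynomial in $|I|$ and $2^d$ one can construct finite acceptors $V_i$, $i\in I$, over $\Delta$, each with at most $4^d$ states, such that:

- if $\varphi$ is satisfiable, some word of length $M^4$ is accepted by all of them;
- if $\varphi$ is unsatisfiable, every word is accepted by at most $3M/d$ of them.

*Proof.* Identify $I$ with $\{0,\dots,|I|-1\}$. Choose distinct irreducible polynomials $f_0,\dots,f_{M^4-1}$ of degree $d$. The first $M^3$ primes are smaller than $M^4$.

The acceptor $V_i$ reads one candidate $b^{(p)}$ for each of these primes $p$, in order. It accepts if $f_{i\bmod p}$ divides $E_{b^{(p)}}$ for every $p$. It stores its position in the input and the current residue, so $(M^4+1)2^d+1\le4^d$ states suffice. If $\varphi$ is satisfiable, repeat a candidate with $E_b=0$.

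Conversely, suppose that $k=\lfloor3M/d\rfloor+1\le M$ acceptors accept the same word. The product of the positive pairwise differences of their indices is less than $2^{M^3}$. Some prime $p$ among the first $M^3$ does not divide it, so the indices are distinct modulo $p$. Then $E_{b^{(p)}}$ is divisible by $k$ distinct irreducible polynomials of degree $d$. Since $kd>3M$, it is zero, and $\varphi$ is satisfiable. ∎

## 4. The automaton

We first build an automaton $\mathcal A$ with a zero, over the alphabet
$$\Sigma=\Gamma\cup\{\mathsf{merge},\mathsf{exit},\mathsf{cycle},\mathsf{next},\mathsf{tick},\mathsf{wait},\#\}$$
of size $O(\log M)$. Set $h=2\nu$ and $L=7RM^4$. Assign distinct irreducible polynomials $f_\lambda$ of degree $m$ to the labels. This is possible because $|\Lambda|\le2^{4\mu+1}\le2^m/(2m)$.

### Addresses and memory

The set $\mathcal X$ of *addresses* is the Cartesian product of the ranges of the following registers:

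- a string $t=(t_1,\dots,t_h)\in\{0,1\}^h$;
- an element $x\in U$;
- a label $\lambda\in\Lambda$;
- nonzero polynomials $\alpha,\beta\in\mathbb F_2[X]$ of degree less than $m$;
- six *timers*, which are residues modulo $\ell/2,\ R,\ R,\ R,\ L,\ hL$;
- a padding register with $2^{\lceil M/\sqrt s\rceil}$ values.

Arithmetic with $\alpha$ and $\beta$ takes place in the field $\mathbb F_2[X]/(f_\lambda)$. Pairs of field elements are identified with vectors in $\mathbb F_2^{2m}$ through their coefficients. Fix an address $a_0$.

A state other than the zero consists of an address and a *memory*. For each address there is one *idle* state, with empty memory, which we identify with the address. We keep only the states reachable from idle states.

When a timer of modulus $N$ is incremented, the memory counts the increments that produce the value $0$, capped at three. The timer *passes* if this count is exactly two. Whatever its initial value:

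> (∗∗) A timer passes after exactly $2N$ increments. If it passes, the number of increments is strictly between $N$ and $3N$.

### Rounds

A *round* is a word whose last letter is its only $\#$. The *well-formed* rounds are those of the forms
$$\begin{aligned}
&\mathsf{merge}\ \Gamma^*\ \bigl(\mathsf{next}\ (\Delta^*\,\mathsf{tick})^*\bigr)^3\ \mathsf{wait}^*\ \#,\\
&\mathsf{exit}\ \Delta^*\ \mathsf{tick}\ \mathsf{wait}^*\ \#,\\
&\mathsf{cycle}\ \#.
\end{aligned}$$
A constant-size part of the memory checks this format. From the first violation on, the address is frozen. The letter $\#$ always leads to an idle state or to the zero. At the end of a round that is not well-formed, it just erases the memory.

**Cycle round.** The letter $\mathsf{cycle}$ applies a fixed cyclic permutation of all of $\mathcal X$.

**Exit round.** Apply Lemma 6 with $d=\nu$, indexed by the addresses with $t=0^h$. At such an address, the memory runs the corresponding verifier on the word from $\Delta^*$ and records the verdict at $\mathsf{tick}$. At other addresses the verdict is rejection.

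Each $\mathsf{wait}$ increments the timer of modulus $hL$. At $\#$, the state goes to the zero if this timer passes and, in addition, the verdict is acceptance or the address is $a_0$. Otherwise it becomes idle at its current address.

**Merge round.** There are four parts.

1. *Fingerprinting.* On $\mathsf{merge}$, store $\eta=x(0)$ in memory, and then translate $x$ by $(\alpha A^*,\beta B^*)$. While reading $u\in\Gamma^*$, keep the current triple in memory. On each letter $a$ of $u$, do the following in order.
   - Translate $x$ by $(\alpha X^{\operatorname{code}(a)},\,\epsilon\beta)$. Here $\epsilon$ is bit $i$ of the current triple if $a=\mathsf{add}_i$, and $\epsilon=0$ for all other letters.
   - Multiply $\alpha$ by $X^\gamma$. If $a=\mathsf{move}_k$, multiply $\beta$ by $X^k$.
   - Increment the timer of modulus $\ell/2$.

2. *Switching.* On the first $\mathsf{next}$, apply the switch to $(t_1,x,\eta)$. Replace $x$ by $x'$, store the output bit $z$, and forget $\eta$.

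3. *Three filtering stages.* The $j$th $\mathsf{next}$ starts stage $j$ and replaces $\lambda$ by $\psi_j(\lambda)$. For $j=1$ this happens just after the switch. A stage consists of *blocks* $v\,\mathsf{tick}$ with $v\in\Delta^*$.

   Apply Lemma 6 with $d=\mu$, indexed by the addresses **with the bit $t_1$ deleted**. The address does not change while $v$ is read. If the label is active, the memory runs the corresponding verifier on $v$. On $\mathsf{tick}$, set a permanent failure flag if that verifier rejects, and discard the verifier. Then, whether or not the label is active, replace $\lambda$ by $\tau\lambda$ and increment the $j$th timer of modulus $R$.

4. *Finishing.* Each $\mathsf{wait}$ increments the timer of modulus $L$. At $\#$, the state *qualifies* if its failure flag is unset and all five timers used in the round pass. If it qualifies, replace $t_1$ by $t_1\oplus z$. Then, in either case, rotate $t$ to $(t_2,\dots,t_h,t_1)$ and become idle.

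### Size

Apart from verifier states, the memory has $O(W)$ possible values. A filtering verifier has at most $4^\mu=P$ states and is present on at most a $1/P$ fraction of the addresses. An exit verifier has at most $4^\nu=2^h$ states and is present on a $2^{-h}$ fraction. Hence the state set $Q$ satisfies
$$|\mathcal X|\le|Q|=O(W|\mathcal X|)=O(s^4|\mathcal X|). \tag{3}$$

We have $\log R=O(\mu K)=\tilde O(M/s)$, $\log|U|\le\sqrt M$, and $h,\mu,m=M^{o(1)}$. So the padding register dominates:
$$\log|\mathcal X|=(1+o(1))\,M/\sqrt s. \tag{4}$$

The permutations $\psi_j$ and all the irreducible polynomials can be found in time $2^{\tilde O(M/s)}$. Thus $\mathcal A$ can be constructed in time $|\mathcal X|^{O(1)}$.

The automaton is synchronizing for every $\varphi$. Indeed, $\#$ leaves only idle states and the zero. Cycle rounds bring any idle state to $a_0$, and the round $\mathsf{exit}\ \mathsf{tick}\ \mathsf{wait}^{2hL}\,\#$ sends $a_0$ to the zero.

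## 5. Analysis

To analyze a round, place one *token* on every idle state and let all tokens read the round.

Suppose a round begins with $\mathsf{merge}\ u$, where $u\in\Gamma^*$. For a token with initial register values $\lambda,\alpha_0,\beta_0$, the total translation applied to $x$ is
$$e=\bigl(\alpha_0(A_u+A^*),\ \beta_0(B_u+B^*)\bigr)\bmod f_\lambda. \tag{5}$$
So its stored value $\eta$ and its current register $x$ satisfy $\eta=x(e)$. Since $\alpha_0$ and $\beta_0$ are nonzero, $e=0$ exactly when $f_\lambda$ divides both $A_u+A^*$ and $B_u+B^*$.

**Lemma 7.** At every moment before the final $\#$ of any round, each address carries exactly one token.

*Proof.* The format state and the current triple depend only on the word read, so all tokens share them. Given these data, every operation other than the switch applies the same permutation of $\mathcal X$ to all tokens.

For the switch, fix all current registers except $x$. The word $u$ and the current values of $\lambda,\alpha,\beta$ determine $\alpha_0$ and $\beta_0$. Hence they determine $e$ in (5). By Lemma 3(a), the switch permutes the values of $x$ among these tokens. ∎

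**Lemma 8.** If $\varphi$ is satisfiable, then $\operatorname{rt}(\mathcal A)\le6hL$.

*Proof.* Form a merge round from the word $u$ of Lemma 4, three stages of $2R$ blocks each, and $2L$ waits. In every block use the word that all verifiers accept. The round has length
$$\ell+5+6R(M^4+1)+2L\le3L.$$
Every token qualifies, by (∗∗). Every token has $e=0$, so $z=t_1$ by Lemma 3(b). The round therefore changes $t$ to $(t_2,\dots,t_h,0)$.

Apply $\#$ and then $h$ copies of this round. All remaining nonzero states are idle with $t=0^h$. An exit round with the commonly accepted word and $2hL$ waits sends them to the zero. The total length is at most $1+3hL+(M^4+3+2hL)\le6hL$. ∎

Define the *loss* of a round $w$ to be $|\mathcal X|-|\mathcal Xw\cap\mathcal X|$, where $\mathcal Xw$ is the image of the set of idle states. The next lemma is the main step.

**Lemma 9.** Suppose $\varphi$ is unsatisfiable. A well-formed merge round with positive loss has length greater than $L$, and its loss is at most
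$$T=30(1+\ln K)\,M/\mu.$$

*Proof.* Immediately after the switch, call two tokens *twins* if their addresses differ only in $t_1$. By Lemma 7, this partitions the tokens into pairs.

Twins agree on whether the first timer passes, because this is determined by $|u|$ and the current value of that timer. No later operation before $\#$ reads or changes $t_1$ or $z$. Therefore twins continue to agree in every register except $t_1$, and they either both qualify or both fail to qualify.

At $\#$, only twins can merge. They merge exactly when they qualify and have different bits $z$. Let $N>0$ be the number of merging pairs, which is the loss. Since some token qualifies, (∗∗) shows that $|u|<2\ell$, that each stage has more than $R$ blocks, and that there are more than $L$ waits. This gives the length bound.

Twins have the same vector $e$ and the same switch output $x'$. By Lemma 3(c), a merging pair must have $e=0$. By (5) and Lemma 4, the merging pairs carry at most $K$ different labels at the time of the switch.

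List these labels by the number of merging pairs that carry them, $N_1\ge N_2\ge\cdots$. For some $\kappa\le K$,
$$\kappa N_\kappa\ge\frac{N}{1+\ln K}, \tag{6}$$
since otherwise the harmonic sum bound would give $\sum_\kappa N_\kappa<N$. Let $S$ consist of the first $\kappa$ labels.

The labels of all tokens undergo the same permutations. By Lemma 5, at the start of some stage the image of $S$ meets more than $\kappa/10$ cycles. Choose one label of this image on each of those cycles. The stage has more than $R$ blocks, so by (∗) all the chosen labels are active during one of them.

During that block, more than $\kappa N_\kappa/10$ merging pairs run verifiers on the same word. Different pairs run verifiers with different indices, by Lemma 7. All these verifiers accept, because the pairs qualify. Lemma 6 gives $\kappa N_\kappa/10\le3M/\mu$. Together with (6), this gives $N\le T$. ∎

**Lemma 10.** Suppose $\varphi$ is unsatisfiable. If a word $w$ maps $Q$ to a set with at most one nonzero state, then
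$$|w|+1\ge\frac{(|\mathcal X|-1)\,hL}{J},\qquad\text{where } J=\max\{hT,\ 3M/\nu+1\}=\tilde O(M/s^5).$$

*Proof.* Cycle rounds and rounds that are not well-formed have loss zero, by Lemma 7. A well-formed exit round has loss at most $3M/\nu+1$, by Lemmas 6 and 7. If that loss is positive, the round has length greater than $hL$, by (∗∗). Combining this with Lemma 9, every round $v$ has loss at most $|v|\,J/(hL)$.

For any $S\subseteq\mathcal X$, the complement of $S$ has at most $|\mathcal X|-|S|$ images. Hence
$$|Sv\cap\mathcal X|\ge|S|-\operatorname{loss}(v).$$
Split $w\#$ into rounds. Starting from $\mathcal X$, they leave at most one idle state. Their losses therefore sum to at least $|\mathcal X|-1$, which gives the inequality.

The estimate for $J$ follows from $h=2s^5$, $\mu=s^{10}$ and $\nu=s^5$. ∎

## 6. Proof of Theorem 1

**Strong connectivity.** For the strongly connected version, add a letter that sends the zero to $a_0$ and fixes every other state. Every state reaches the former zero, which now reaches all idle states and hence all states. Lemma 8 remains valid.

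Let $w$ reset the modified automaton, and let $w'$ be $w$ with the new letter deleted. A state that $w'$ does not send to the zero in $\mathcal A$ never visits the zero. It therefore has the same image under $w$ in the modified automaton. So $w'$ leaves at most one nonzero state, and the bound of Lemma 10 applies to $w$.

**Two letters.** We use Berlinkov's encoding [2]. Let $\mathcal A'$ be either version of the automaton, with letters $c_1,\dots,c_k$, where $k=O(\log M)$. Define $\mathcal B$ on $Q\times\{1,\dots,k\}$ by
$$(q,i)\,\mathsf a=(q,\min\{i+1,k\}),\qquad(q,i)\,\mathsf b=(q\,c_i,1).$$
This preserves strong connectivity. In the version with a zero, identify all states whose first component is the zero. The result is a zero of $\mathcal B$.

After an initial $\mathsf b$, the word $\mathsf a^{i-1}\mathsf b$ simulates $c_i$. Conversely, a binary word acts on the first components of the states $(q,1)$ as a word of $\mathcal A'$ of no greater length. Hence
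$$\operatorname{rt}(\mathcal A')\le\operatorname{rt}(\mathcal B)\le1+k\operatorname{rt}(\mathcal A').$$

**The gap.** Put $D=1+6khL$, and let $n$ be the number of states of $\mathcal B$. By (3) and (4),
$$|\mathcal X|\le n=\tilde O(s^4|\mathcal X|),\qquad\log n=(1+o(1))\,M/\sqrt s.$$
If $\varphi$ is satisfiable, Lemma 8 gives $\operatorname{rt}(\mathcal B)\le D$. Otherwise Lemma 10 gives
$$\frac{\operatorname{rt}(\mathcal B)}{D}\ \ge\ \frac{|\mathcal X|\,s^5}{\tilde O(M)}\ \ge\ \frac{n\,s}{\tilde O(M)}\ \ge\ \frac{n}{\log n}\cdot\frac{\sqrt s}{(\log M)^{O(1)}}.$$
We have $\log\log n\le\log M$, and $c/2>1/12$ in (1). So the last factor exceeds $g(n)$ for large $M$.

For the same reason $g(n)=o(\sqrt s)$, and therefore $g(n)\log n=o(M)$. The construction takes time $|\mathcal X|^{O(1)}=n^{O(1)}$. This proves all three assertions. ∎

## References

1. D. A. M. Barrington, R. Beigel, S. Rudich. Representing Boolean functions as polynomials modulo composite numbers. *Computational Complexity* 4 (1994), 367–382.
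2. M. V. Berlinkov. Approximating the minimum length of synchronizing words is hard. *Theory of Computing Systems* 54 (2014). arXiv:0909.3787.
3. M. V. Berlinkov. On two algorithmic problems about synchronizing automata. DLT 2014. arXiv:1312.2226.
4. H. Buhrman, R. Cleve, M. Koucký, B. Loff, F. Speelman. Computing with a full memory: catalytic space. STOC 2014.
5. K. Efremenko. 3-query locally decodable codes of subexponential length. STOC 2009.
6. D. Eppstein. Reset sequences for monotonic automata. *SIAM Journal on Computing* 19 (1990), 500–510.
7. P. Gawrychowski, D. Straszak. Strong inapproximability of the shortest reset word. MFCS 2015. arXiv:1408.5248.
8. M. Gerbush, B. Heeringa. Approximating minimum reset sequences. CIAA 2010.
9. V. Grolmusz. Superpolynomial size set-systems with restricted intersections mod 6 and explicit Ramsey graphs. *Combinatorica* 20 (2000).
10. A. Henzinger, E. Pyne, S. Ragavan. Catalytic tree evaluation from matching vectors. arXiv:2602.14320.
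11. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences* 63 (2001), 512–530.
12. M. O. Rabin. Fingerprinting by random polynomials. Technical report, Harvard University, 1981.
13. A. Ryzhikov, M. Szykuła. Finding short synchronizing words for prefix codes. MFCS 2018.
14. M. Szykuła, A. Zyzik. An improved algorithm for finding the shortest synchronizing words. ESA 2022. arXiv:2207.05495.
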